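# Explicit twists for quasitriangular Lie superbialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a basic Lie superalgebra, and let $r$ be an even solution of the classical Yang–Baxter equation such that $r+r_{21}$ is the Casimir tensor. We quantize $r$ by an explicit finite product of Drinfeld twists of $U_\hbar(\mathfrak g)$, provided that the Cartan part of $r$ satisfies a non-resonance condition. This condition is automatic in defect at most one. Thus every such solution is quantized explicitly for $\mathfrak{sl}(n|1)$, for $\mathfrak{osp}(m|2n)$ with $m\le3$ or $n=1$, and for all the exceptional basic Lie superalgebras. The formula covers families that do not come from Belavin–Drinfeld triples. One of them requires a twist of $U_\hbar(\mathfrak{gl}(1|1))$ supported on neither Borel subalgebra.

*2020 MSC:* 17B37, 17B62, 16T25.

## 1. Introduction

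A quasitriangular quantum group has a solution of the classical Yang–Baxter equation as its first order term. The converse problem is to recover a quantum group from such a solution, preferably by a formula.

For a simple Lie algebra, Belavin and Drinfeld [BD] described the non-skew solutions by a partial isometry of the Dynkin diagram and a skew tensor on the Cartan subalgebra. Etingof and Kazhdan [EK] proved that quantizations exist. Etingof, Schedler and Schiffmann [ESS] then gave a formula, as a finite product of twists of the Drinfeld–Jimbo algebra. For the empty isometry it reduces to the multiparameter twist of Reshetikhin [Re]. Related constructions appear in [Fr] and, at roots of unity, in [Ne].

For Lie superalgebras, existence was proved by Geer [Ge1]. Karaali [Kr1] constructed the solutions attached to Belavin–Drinfeld triples, and found a solution on $\mathfrak{sl}(2|1)$ that is not of this kind (see also [Kr2]). In [Kr3, §1.4] she set out the goal of a graded analogue of [ESS]. Her example shows that adding signs to the formula of [ESS] cannot give all solutions.

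The aim of this paper is to give such an analogue. We introduce *twisting data*, and attach to each of them an explicit twist (Theorem 6.1.2). We also show that every *non-resonant* solution comes from a twisting datum (Theorem 3.2.4). This solves the problem completely in defect at most one. In arbitrary defect it solves it, in particular, whenever the Cartan part of $r$ is a nondegenerate tensor (Corollary 6.1.3). In defect at least two there are resonant solutions, and we do not quantize all of them.

Two phenomena have no counterpart for simple Lie algebras. First, odd primitive elements contribute quadratic terms, as in Karaali's example. A twist of this kind for $\mathfrak{gl}(1|1)$ appears in [SKD]. Second, the Cayley transform of $r$ may carry an isotropic root to its negative after finitely many steps. It is then not nilpotent, and it is compatible with no choice of positive roots, so the construction of [ESS] does not apply.

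We treat these *odd cycles* first, by a twist of a Levi subalgebra. We then prove a product formula over the twisted Levi subalgebra, in which matrices of coactions replace the usual group-like elements. The proof uses two commuting operators, a device that comes from [ABRR], [JKOS] and [ESS].

The paper is organized as follows.

Section 2 introduces twisting data.

Section 3 puts non-resonant solutions in normal form.

Section 4 proves the product formula over a Levi subalgebra.

Section 5 constructs the twists for odd cycles.

Section 6 assembles the twist and computes its semiclassical limit.

## 2. Twisting data

In this section we fix the combinatorial input. We work over $\mathbb C$, and all tensor operations follow the sign rule.

### 2.1. Basic Lie superalgebras

**2.1.1. Roots.** Let $\mathfrak g$ be one of $\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$ with $m\ne n$, $\mathfrak{osp}(m|2n)$, $D(2,1;\zeta)$, $F(4)$, $G(3)$, with its standard nondegenerate even invariant form. We identify a Cartan subalgebra $\mathfrak h$ with its dual, and denote the set of roots by $\Phi$. The *defect* is the largest number of mutually orthogonal, linearly independent isotropic roots.

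We use the following facts. The first four are read off from the description of the root systems in [Ka], and the last is in [DFG].

* (R1) Root spaces are one-dimensional, and $[\mathfrak g_\alpha,\mathfrak g_\beta]=\mathfrak g_{\alpha+\beta}$ if $\alpha,\beta,\alpha+\beta\in\Phi$.
* (R2) Even roots are non-isotropic. An odd root $\alpha$ is non-isotropic if and only if $2\alpha\in\Phi$.
* (R3) If $\beta$ is an isotropic root and $\alpha\in\Phi$, then one of $\alpha\pm\beta$ is a root if and only if $(\alpha,\beta)\neq0$.
* (R4) Mutually orthogonal isotropic roots, no two of them equal or opposite, are linearly independent.
* (R5) If $\Phi=\Phi^+\sqcup-\Phi^+$ and $(\Phi^++\Phi^+)\cap\Phi\subseteq\Phi^+$, then $\Phi^+$ is the positive system of a base $\Pi$.

For $\alpha\in\Phi^+$ we choose $e_\alpha\in\mathfrak g_\alpha$ and $f_\alpha\in\mathfrak g_{-\alpha}$ with $(e_\alpha,f_\alpha)=1$.

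**2.1.2. Tensors and operators.** We identify an even tensor $\sum x\otimes y$ with the operator $z\mapsto\sum(z,x)\,y$. The Casimir tensor $\Omega$ becomes the identity, and the flip becomes the adjoint, denoted by $*$. We write $\Omega_0$ for the Cartan part of $\Omega$.

An *$r$-matrix* will mean an even tensor $r\in\mathfrak g\otimes\mathfrak g$ such that
$$r+r_{21}=\Omega,\qquad [r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0 .$$
The standard one is $r_\Pi=\frac12\Omega_0+\sum_{\alpha\in\Phi^+}f_\alpha\otimes e_\alpha$.

### 2.2. Twisting data and their tensors

**2.2.1. The Cartan part.** For a skew operator $s$ on $\mathfrak h$, set $a=2s+1$, $b=2s-1$, and
$$\Lambda=\{(\mu,\nu)\mid b\mu=a\nu\}=\big\{\big((s+\tfrac12)h,\,(s-\tfrac12)h\big)\mid h\in\mathfrak h\big\}.$$
Then $\Lambda$ is Lagrangian in $\mathfrak h\oplus\mathfrak h$ for the difference of the two forms. It meets the diagonal trivially.

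**2.2.2. Odd cycles.** Let $\Sigma\subseteq\Pi$ be a possibly empty set of mutually orthogonal isotropic roots, partitioned into sequences $(\gamma_1,\dots,\gamma_\ell)$. We call these sequences *odd cycles*. Put $\mathfrak m=\mathfrak h\oplus\bigoplus_{\gamma\in\pm\Sigma}\mathfrak g_\gamma$. On each cycle, with $j<\ell$, define
$$
\begin{aligned}
\theta\gamma_j&=\gamma_{j+1},&\theta e_{\gamma_j}&=e_{\gamma_{j+1}},&\theta f_{\gamma_j}&=f_{\gamma_{j+1}},\\
\theta\gamma_\ell&=-\gamma_1,&\theta e_{\gamma_\ell}&=-f_{\gamma_1},&\theta f_{\gamma_\ell}&=e_{\gamma_1}.
\end{aligned}\tag{2.1}
$$
Since $\theta^{2\ell}=-1$ on the root vectors of a cycle, $1-\theta$ is invertible on the odd part $\mathfrak m_{\bar1}$. We say that $s$ is *compatible* with $\Sigma$ if $(\gamma,\theta\gamma)\in\Lambda$ for all $\gamma\in\Sigma$.

Give degree $0$ to the roots in $\Sigma$ and degree $1$ to the other simple roots. This yields $\mathfrak g=\mathfrak n^-\oplus\mathfrak m\oplus\mathfrak n^+$, and $\mathfrak n^+$ is generated by its degree one part $\mathfrak v=\bigoplus_{\alpha\in\Pi\setminus\Sigma}\mathfrak v_\alpha$. Here $\mathfrak v_\alpha$ is the $\mathfrak m$-module generated by $e_\alpha$.

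By (R3), $\mathfrak v_\alpha$ is a tensor product of two-dimensional Clifford modules, one for each $\gamma\in\Sigma$ with $(\gamma,\alpha)\ne0$. In particular it is irreducible under $\mathfrak m_{\bar1}$, and the vectors killed by all the $f_\gamma$ form a line. Let $\mu_\alpha$ be the average of its weights. We write $\alpha\to\beta$ if $(\mu_\alpha,\mu_\beta)\in\Lambda$.

Suppose that $s$ is compatible with $\Sigma$, and that $\alpha\in\Pi\setminus\Sigma$ satisfies $a\alpha=0$ or $b\alpha=0$. As $\Lambda$ is isotropic, $\alpha$ is isotropic and orthogonal to $\Sigma$. Hence $\mu_\alpha=\alpha$.

**Lemma 2.2.3.** *The relation $\to$ has no closed paths. There is no path $\alpha_0\to\dots\to\alpha_k$, $k\geq0$, with $a\mu_{\alpha_0}=0=b\mu_{\alpha_k}$.*

*Proof.* In either case, the sum $h$ of the $\mu_\alpha$ along the path would satisfy $(h,h)\in\Lambda$. But $h$ has positive degree, so $h\ne0$. $\square$

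**Definition 2.2.4.** A *twisting datum* $\mathcal D=(\Pi,\Sigma,s,t,\rho)$ consists of a base $\Pi$ with a choice of root vectors, a union $\Sigma$ of odd cycles, a compatible $s$, and the following.

*(a)* An even, degree preserving endomorphism $t$ of the Lie superalgebra $\mathfrak n^+$. We require $t[z,v]=[\theta z,tv]$ for $z\in\mathfrak m_{\bar1}$ and $v\in\mathfrak v$. We also require the component $\mathfrak v_\alpha\to\mathfrak v_\beta$ of $t$ to vanish unless $\alpha\to\beta$. By Lemma 2.2.3, $t$ is nilpotent.

*(b)* A tensor $\rho\in(X\oplus Y)^{\otimes2}$ with $\rho_{21}=-\rho$, where
$$X=(1-t^*)^{-1}\operatorname{span}\{f_\alpha\mid b\alpha=0\},\qquad Y=(1-t)^{-1}\operatorname{span}\{e_\alpha\mid a\alpha=0\},$$
and $\alpha$ ranges over $\Pi\setminus\Sigma$.

The *tensor of $\mathcal D$* is $r_{\mathcal D}=r^\circ+\rho$, where
$$r^\circ=\begin{cases}s+\frac12&\text{on }\mathfrak h,\\ (1-\theta)^{-1}&\text{on }\mathfrak m_{\bar1},\\ (1-t)^{-1}&\text{on }\mathfrak n^+,\\ 1-(1-t^*)^{-1}&\text{on }\mathfrak n^-.\end{cases}\tag{2.2}$$
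That $r_{\mathcal D}$ is an $r$-matrix will follow from its quantization. $\diamondsuit$

**Examples 2.2.5.** *(a)* Belavin–Drinfeld triples give data with $\Sigma=\emptyset$ and $\rho=0$.

*(b)* Karaali's solution on $\mathfrak{sl}(2|1)$ has $\Pi=\{\alpha,\beta\}$ with both roots odd, $\Sigma=\emptyset$, $b\alpha=0=a\beta$, $t=0$, and $\rho=e_\beta\otimes e_\beta-f_\alpha\otimes f_\alpha$.

*(c)* In $\mathfrak{gl}(3|1)$ take the simple roots $\alpha=\varepsilon_1-\varepsilon_2$, $\gamma=\varepsilon_2-\delta$, $\beta=\delta-\varepsilon_3$, and $\Sigma=\{\gamma\}$. There are skew operators with $s\gamma=0$ and $s(\alpha-\beta)=\frac12(\alpha+\beta+\gamma)$. We obtain a datum with $\rho=0$ by setting
$$te_\alpha=[e_\gamma,e_\beta],\qquad t[e_\gamma,e_\alpha]=-e_\beta,\qquad t\mathfrak v_\beta=0.$$
Thus an odd cycle can interact with the roots linked by $t$.

## 3. Classical $r$-matrices and their normal form

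We now show that twisting data account for all non-resonant $r$-matrices. The argument adapts the use of the Cayley transform in [BD].

### 3.1. Non-resonant $r$-matrices

**3.1.1. The Lagrangian subalgebra.** Give $\mathfrak g\oplus\mathfrak g$ the difference of the two forms. The equations for an $r$-matrix say precisely that
$$\mathfrak l=\{(rz,(r-1)z)\mid z\in\mathfrak g\}$$
is a Lagrangian subalgebra (cf. [Kr1, Lemma 1]). It is complementary to the diagonal.

By [De, Théorème 5], every Manin triple in a complex reductive Lie algebra has a Cartan subalgebra which is the direct sum of its intersections with the two Lagrangian subalgebras. Apply this to the even part of our triple. The Cartan subalgebra meets the diagonal in half its dimension, so it has the form $\mathfrak h\oplus\mathfrak h$. It also meets $\mathfrak l$ in half its dimension, so $r(\mathfrak h)\subseteq\mathfrak h$.

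For any Cartan subalgebra $\mathfrak h$ stable under $r$, the operator $s=r|_{\mathfrak h}-\frac12$ is skew, and $\Lambda\subseteq\mathfrak l$.

**Definition 3.1.2.** We call $r$ *non-resonant* if, for some such $\mathfrak h$, neither $a$ nor $b$ kills a difference $\alpha-\alpha'$ of two roots of the same parity with $\alpha\neq\pm\alpha'$. $\diamondsuit$

Since $b=-a^*$, this holds whenever $r|_{\mathfrak h}$ is invertible.

**Lemma 3.1.3.** *If $\mathfrak g$ has defect at most one, then every $r$-matrix is non-resonant.*

*Proof.* Vectors killed by $a$ or $b$ are isotropic, because $s$ is skew. So it suffices to show that $\alpha-\alpha'$ is never isotropic.

The form is a multiple of a definite form on the real span of the roots of a simple ideal of $\mathfrak g_{\bar0}$. This settles the case of two even roots in one ideal, and that of two non-isotropic odd roots.

Even roots in different ideals are orthogonal, so we must check that their norms are not opposite. Up to a common factor, the norms are as follows.

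| $\mathfrak g$ | norms of even roots |
|---|---|
| $\mathfrak{osp}(m\vert 2)$ | among $1,\,2,\,-4$ |
| $\mathfrak{osp}(3\vert 2n)$ | among $1,\,-2,\,-4$ |
| $F(4)$ | $1,\,2,\,-3$ |
| $G(3)$ | $2,\,6,\,-8$ |
| $D(2,1;\zeta)$ | three nonzero numbers with sum zero |

In the remaining cases $\mathfrak g_{\bar0}$ has at most one simple ideal.

If $\alpha$ and $\alpha'$ are both isotropic, then $(\alpha,\alpha')\ne0$ by (R4) and the assumption on the defect. Finally, let $\alpha$ be odd and non-isotropic, and let $\alpha'$ be isotropic. Then $(\alpha',\alpha)/(\alpha,\alpha)$ is a Cartan integer for the even root $2\alpha$. Isotropy of $\alpha-\alpha'$ would make it equal to $\frac12$. $\square$

### 3.2. The normal form

**3.2.1. Linked roots.** Fix a non-resonant $r$. Identify $\Lambda$ with $\mathfrak h$ as in §2.2.1. It acts on $(\mathfrak g_\alpha,0)$ with weight $-\frac12b\alpha$, and on $(0,\mathfrak g_\alpha)$ with weight $-\frac12a\alpha$.

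Group these root spaces into *blocks* according to weight and parity. Then $\mathfrak l$ is the sum of $\Lambda$ and of its intersections with the blocks. Its intersections with opposite blocks are each other's annihilators. By non-resonance, a block of nonzero weight has at most one root space from each copy of $\mathfrak g$. A block of weight zero has at most one opposite pair from each copy.

Define
$$\mathcal N_1=\{\alpha\mid(\mathfrak g_\alpha,0)\subseteq\mathfrak l\},\qquad \mathcal N_2=\{\alpha\mid(0,\mathfrak g_\alpha)\subseteq\mathfrak l\},\qquad \mathcal M_i=\Phi\setminus(\mathcal N_i\cup-\mathcal N_i),$$
$$\mathcal Z_1=\mathcal M_1\cap\ker b,\qquad \mathcal Z_2=\mathcal M_2\cap\ker a,\qquad \Phi_i=\mathcal M_i\setminus\mathcal Z_i .$$
The sets $\mathcal N_i$ and $-\mathcal N_i$ are disjoint, since $\mathfrak l$ is isotropic.

Let $\alpha\in\Phi_1$. The annihilator property forces its block to be two-dimensional, and $\mathfrak l$ to meet it in a line other than the two axes. This line is the graph of an isomorphism $\theta:\mathfrak g_\alpha\to\mathfrak g_{\theta\alpha}$. We get a bijection $\theta:\Phi_1\to\Phi_2$ with $\theta(-\alpha)=-\theta\alpha$ and $(\alpha,\theta\alpha)\in\Lambda$.

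By isotropy of $\mathfrak l$, the map $\theta$ preserves the form, both on roots and on root vectors. For the same reason, the roots in $\mathcal Z_i$ are isotropic and orthogonal to $\mathcal M_i$.

By a *triangle* we mean a triple of roots with sum zero.

**Lemma 3.2.2.** *(a) A triangle meets $\mathcal N_i$ if and only if it meets $-\mathcal N_i$.*

*(b) A triangle contained in $\mathcal M_i$ is contained in $\Phi_i$. The map $\theta$ matches the triangles in $\Phi_1$ with those in $\Phi_2$, and preserves the corresponding brackets.*

*Proof.* By symmetry we may take $i=1$.

*(a)* Let $(\alpha,\alpha',\alpha'')$ be a triangle with $\alpha\in\mathcal N_1$ and $\alpha'\notin-\mathcal N_1$. Since $\mathfrak l=\mathfrak l^\perp$, the block of $(\mathfrak g_{\alpha'},0)$ contains an element of $\mathfrak l$ with nonzero component in $(\mathfrak g_{\alpha'},0)$.

Its only other possible component in the first copy lies in $\mathfrak g_{-\alpha'}$, and occurs only if $b\alpha'=0$. In that case $\alpha\neq\alpha'$ by (R2). Moreover $\alpha-\alpha'$ is not a root, by non-resonance applied to $\alpha\pm\alpha'$. So in all cases, bracketing with $(\mathfrak g_\alpha,0)$ gives $\alpha+\alpha'\in\mathcal N_1$, by (R1). The converse follows by changing signs.

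*(b)* The first claim follows from (R3). For the second, bracket two elements $(x,\theta x)$ and $(y,\theta y)$ of $\mathfrak l$ and use (R1). $\square$

The partial bijection $\theta$ splits $\Phi$ into periodic orbits and finite *chains* $(\alpha_0,\dots,\alpha_k)$. Here $k\ge0$, $\alpha_{j+1}=\theta\alpha_j$, $\alpha_0\notin\Phi_2$ and $\alpha_k\notin\Phi_1$. Call a chain *positive* if $\alpha_k\in\mathcal N_1$ or $\alpha_0\in-\mathcal N_2$. Let $\Psi$ be the union of the positive chains, and let $\Phi_c$ be the set of periodic roots.

**Lemma 3.2.3.** *(a) We have $\Phi=\Psi\sqcup\Phi_c\sqcup-\Psi$. The set $\Psi\cup\Phi_c$ avoids $-\mathcal N_1$ and $\mathcal N_2$.*

*(b) No triangle contained in $\Psi\cup\Phi_c$ meets $\Psi$.*

*(c) The periodic roots are isotropic and mutually orthogonal. Each periodic orbit has the form $\gamma_1,\dots,\gamma_\ell,-\gamma_1,\dots,-\gamma_\ell$.*

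*Proof.* *(a)* Suppose that a chain and its negative are both positive. Up to sign, $\alpha_k\in\mathcal N_1$ and $\alpha_0\in\mathcal N_2$. For $0\neq z\in\mathfrak g_{\alpha_0}$, the vector $x=\sum_{j=0}^k\theta^jz$ then satisfies $(x,x)\in\mathfrak l$, which is impossible.

Suppose that neither is positive. Then $\alpha_k\in\mathcal Z_1$ and $\alpha_0\in\mathcal Z_2$. Thus $h=\sum_j\alpha_j$ satisfies $(h,h)\in\Lambda$, so $h=0$. On the other hand, $(\alpha_i,\alpha_j)=(\alpha_{i+k-j},\alpha_k)=0$ for $i\le j$. A chain contains no two opposite roots, as it would then be periodic. This contradicts (R4).

The last assertion follows from the definition of positivity.

*(b)* Such a triangle avoids $-\mathcal N_1$, so it lies in $\Phi_1$ by Lemma 3.2.2. Its image under $\theta$ is another such triangle. We could therefore apply $\theta$ indefinitely to a non-periodic root.

*(c)* By (b), a root which is a sum of two periodic roots is periodic. So the even periodic root spaces generate a semisimple Lie algebra. The map $\theta$ defines an automorphism of it whose graph lies in $\mathfrak l$. Every automorphism of a nonzero semisimple Lie algebra has a nonzero fixed vector [BM], whereas $\mathfrak l$ meets the diagonal trivially. Hence there are no even periodic roots, and (R2) and (R3) give the first claim.

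The sum $h$ of an orbit satisfies $(h,h)\in\Lambda$, so it vanishes. By (R4) the orbit contains two opposite roots, and the second claim follows. $\square$

**Theorem 3.2.4.** *Every non-resonant $r$-matrix is the tensor of a twisting datum.*

*Proof.* Let $\Sigma$ consist of the roots $\gamma_1,\dots,\gamma_\ell$ from each periodic orbit. The set $\Phi^+=\Psi\cup\Sigma$ contains no triangle, by Lemma 3.2.3 and parity. By (R5) it is the positive system of a base $\Pi$.

Lemma 3.2.3 also shows that a root of $\Sigma$ is not a sum of two positive roots. So $\Sigma\subseteq\Pi$, and $\Psi$ is the set of roots of $\mathfrak n^+$. We choose the root vectors along each cycle by applying $\theta$. After rescaling $e_{\gamma_1}$ and $f_{\gamma_1}$, formulas (2.1) hold.

Lemmas 3.2.2 and 3.2.3(a) give two further properties:

* a root which is a sum of two roots of $\Phi_i$ belongs to $\Phi_i$;
* if a root of $\mathcal M_i$ is a sum of two positive roots, then all three belong to $\Phi_i$.

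In particular $\mathcal Z_i\cap\Phi^+\subseteq\Pi\setminus\Sigma$.

Define $t=\theta$ on $\mathfrak g_\alpha$ for $\alpha\in\Psi\cap\Phi_1$, and $t=0$ on the other root spaces of $\mathfrak n^+$. The two properties and Lemma 3.2.2(b) show that $t$ is a Lie endomorphism, and that $t[z,v]=[\theta z,tv]$ for $z\in\mathfrak m_{\bar 1}$. They also show that $t\mathfrak v\subseteq\mathfrak v$, since the roots of degree one are those that are not sums of two roots of $\Psi$.

If $t\mathfrak v_\alpha\ne0$, then $t$ maps $\mathfrak v_\alpha$ isomorphically onto some $\mathfrak v_\beta$. Averaging the elements $(\nu,\theta\nu)\in\Lambda$ over the weights $\nu$ of $\mathfrak v_\alpha$ gives $\alpha\to\beta$.

Now form $r^\circ$ as in (2.2). It agrees with $r$ on $\mathfrak m$. Moreover $\mathfrak l$ contains
$$(x,tx)\quad(x\in\mathfrak g_\alpha,\ \alpha\in\Psi\setminus\mathcal Z_1),\qquad (t^*y,y)\quad(y\in\mathfrak g_{-\alpha},\ \alpha\in\Psi\setminus\mathcal Z_2).$$
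Thus $r$ and $r^\circ$ also agree on the vectors $(1-t)x$ and $(1-t^*)y$. These vectors and $\mathfrak m$ span a subspace whose orthogonal complement lies in $X\oplus Y$. Since $\rho=r-r^\circ$ is skew, it belongs to $(X\oplus Y)^{\otimes2}$. $\square$

## 4. Twists over a Levi subalgebra

This section contains the Hopf-theoretic part of the construction. Tensor products are over $\mathbb C[[\hbar]]$ and are completed.

### 4.1. The Hopf superalgebra setup

**4.1.1. Twists.** An $R$-matrix satisfies $R\Delta=\Delta^{\rm op}R$, $(\Delta\otimes1)R=R_{13}R_{23}$ and $(1\otimes\Delta)R=R_{13}R_{12}$. A *twist* is an even counital element $J\equiv1\pmod\hbar$ such that
$$(\Delta\otimes1)(J)\,J_{12}=(1\otimes\Delta)(J)\,J_{23}.$$
It gives a new coproduct $J^{-1}\Delta J$, with $R$-matrix $R^J=J_{21}^{-1}RJ$. If $J'$ is a twist for the new coproduct, then $JJ'$ is a twist for the old one. If $J=1+\hbar j+\cdots$, twisting adds $j-j_{21}$ to the first order term of $R$.

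**4.1.2. The standard quantization.** Put $q=e^{\hbar/2}$ and $\kappa=q-q^{-1}$. We use the following known facts [KT], [Ya], [Ge2].

For every base $\Pi$ there is a topologically free Hopf superalgebra $U=U_\hbar(\mathfrak g)$ deforming $U(\mathfrak g)$, with the usual triangular decomposition. It is generated by the primitive subspace $\mathfrak h$ and by elements $E_\alpha,F_\alpha$ of weights $\pm\alpha$, for $\alpha\in\Pi$. Among its relations are $[E_\alpha,E_\beta]=[F_\alpha,F_\beta]=0$ for $(\alpha,\beta)=0$, and
$$[E_\alpha,F_\beta]=\delta_{\alpha\beta}\frac{q^\alpha-q^{-\alpha}}\kappa .$$
The coproduct is given by
$$\Delta E_\alpha=E_\alpha\otimes1+q^\alpha\otimes E_\alpha,\qquad \Delta F_\alpha=F_\alpha\otimes q^{-\alpha}+1\otimes F_\alpha .$$
There is an $R$-matrix
$$R_\Pi=q^{\Omega_0}\Big(1+\kappa\sum_{\alpha\in\Pi}F_\alpha\otimes E_\alpha+\cdots\Big)\equiv1+\hbar r_\Pi\pmod{\hbar^2}.$$
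The second factor is an explicit product of $q$-exponentials. It has total weight zero, with $F$'s in the first leg and $E$'s in the second.

### 4.2. A product formula

**Lemma 4.2.1.** *Let $N^\pm$ be subalgebras of a Hopf superalgebra $H$, with even algebra endomorphisms $\tau_\pm$ such that $\tau_\pm^n=\epsilon$. Let $\Theta\in N^-\otimes N^+$ be even, counital and congruent to $1$ modulo $\hbar$. Suppose that $\Theta^A,\Theta^B\in N^-\otimes H\otimes N^+$ satisfy*
$$(\Delta\otimes1)\Theta=\Theta^B\Theta_{23},\qquad(1\otimes\Delta)\Theta=\Theta^A\Theta_{12},\qquad\Theta_{12}\Theta^B\Theta_{23}=\Theta_{23}\Theta^A\Theta_{12},\tag{4.1}$$
$$(1\otimes\tau_+)\Theta=(\tau_-\otimes1)\Theta,\qquad(1\otimes1\otimes\tau_+)\Theta^B=(\tau_-\otimes1\otimes1)\Theta^A.\tag{4.2}$$
*Put $\Theta^{(k)}=(1\otimes\tau_+^k)\Theta$. Then $J=\Theta^{(1)}\Theta^{(2)}\cdots\Theta^{(n-1)}$ is a twist.*

*Proof.* On $N^-\otimes H\otimes N^+$, write $\tau_1$ for $\tau_-$ in the first leg and $\tau_3$ for $\tau_+$ in the third. Define
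$$\mathcal P(W)=\tau_3(\Theta^B\Theta_{23}W),\qquad\mathcal Q(W)=\tau_1(\Theta^A\Theta_{12}W).$$
With $\Xi=\tau_3\Theta^B=\tau_1\Theta^A$, we have
$$\mathcal P\mathcal Q(W)=\Xi\cdot\tau_1\tau_3(\Theta_{23}\Theta^A\Theta_{12}W)=\Xi\cdot\tau_1\tau_3(\Theta_{12}\Theta^B\Theta_{23}W)=\mathcal Q\mathcal P(W).$$
Since $\Theta^{(n)}=1$, iteration gives
$$\mathcal P^n(W)=(\Delta\otimes1)(J)\cdot\epsilon_3(W),\qquad \mathcal Q^n(W)=(1\otimes\Delta)(J)\cdot\epsilon_1(W),$$
where $\epsilon_i$ is the counit in leg $i$. The equality $\mathcal P^n\mathcal Q^n(1)=\mathcal Q^n\mathcal P^n(1)$ is the twist equation. $\square$

### 4.3. Twists from links

**4.3.1. Twisted generators.** Fix $\Sigma$ as in §2.2.2, and grade $U$ accordingly. Let $L$ be generated by $\mathfrak h$ and the $E_\gamma,F_\gamma$ with $\gamma\in\Sigma$. Let $P^+$ be generated by $L$ and all the $E$'s, and $P^-$ by $L$ and all the $F$'s.

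Let $J_0\in L\otimes L$ be any twist. *Until the end of this section, $\Delta$ and $R$ denote the coproduct and the $R$-matrix twisted by $J_0$.* The degree zero projections $\pi:P^\pm\to L$ are Hopf maps. Define
$$N^+=\{y\in P^+\mid(1\otimes\pi)\Delta y=y\otimes1\},\qquad N^-=\{x\in P^-\mid(\pi\otimes1)\Delta x=1\otimes x\}.$$
When $\Sigma=\emptyset$ and $J_0$ is toral, this is the passage to twisted generators used for multiparameter quantum groups in [GG, §5.1].

By Radford's theorem [Ra], multiplication identifies $N^+\otimes L$ with $P^+$, and $N^+$ is a Hopf algebra in Yetter–Drinfeld modules over $L$. The action is the adjoint one, and the coaction is $\mathsf A=(\pi\otimes1)\Delta$. We denote the braiding by $c$ and the braided coproduct by $\underline\Delta$.

These decompositions, and their analogues for $N^-$, show that $N^\pm$ deform $U(\mathfrak n^\pm)$. Hence $N^+$ is generated by its degree one part $V$, and $N^-$ by its part $V^-$ of degree $-1$. Their components of degrees $k$ and $-k$ are free of the same finite rank.

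**4.3.2. The relative $R$-matrix.** The element $R_0=(\pi\otimes1)R=(1\otimes\pi)R$ is an $R$-matrix for $L$. Let $r_0$ be its first order term. Put
$$\Theta=R_0^{-1}R,\qquad \Theta^A=(R_0)_{12}^{-1}\,\Theta_{13}\,(R_0)_{12},\qquad\Theta^B=(R_0)_{23}^{-1}\,\Theta_{13}\,(R_0)_{23}.$$

The coproduct formulas for $R$ and $R_0$ give the first two identities in (4.1). Applying $\pi$ to an outer leg of these identities shows that $\Theta\in N^-\otimes N^+$. For the third identity, both $R$ and $R_0$ satisfy $R_{12}(\Delta\otimes1)R=R_{23}(1\otimes\Delta)R$. Since $\Theta$ commutes with $\Delta(L)$, it satisfies the same equation.

Applying $\pi$ to the middle leg of the second identity gives $\Theta^A=(1\otimes\mathsf A)\Theta$. Also $\Theta^B=(1\otimes\mathsf B)\Theta$, where $\mathsf B(y)=R_0^{-1}(1\otimes y)R_0$. Finally, applying $1\otimes\pi$ to $R\Delta(y)=\Delta^{\rm op}(y)R$ gives $\mathsf A(y)=(R_0)_{21}(1\otimes y)(R_0)_{21}^{-1}$. In terms of the adjoint action in the second leg, these formulas read
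$$\mathsf A(y)=(R_0)_{21}\cdot(1\otimes y),\qquad\mathsf B(y)=R_0^{-1}\cdot(1\otimes y).\tag{4.3}$$
Both are algebra maps $N^+\to L\otimes N^+$.

**Definition 4.3.3.** An even $\mathbb C[[\hbar]]$-linear map $\tau:W\to W'$ between $L$-modules is a *link* if
$$(1\otimes\tau)\,R_0^{-1}=(R_0)_{21}\,(1\otimes\tau)$$
as maps $L\otimes W\to L\otimes W'$. We use the same term over any quasitriangular Hopf superalgebra. $\diamondsuit$

A tensor product of links is a link, by the coproduct formulas for $R_0$. Taking first order terms, the reduction $\bar\tau$ of a link between topologically free modules satisfies
$$\bar\tau\circ r_0(z)=(r_0-1)(z)\circ\bar\tau\qquad(z\in\mathfrak m).\tag{4.4}$$

**Theorem 4.3.4.** *A link $\tau:V\to V$ with $\tau^n=0$ extends to an algebra endomorphism $\tau_+$ of $N^+$, and*
$$J_\tau=(1\otimes\tau_+)(\Theta)\,(1\otimes\tau_+^2)(\Theta)\cdots(1\otimes\tau_+^{n-1})(\Theta)$$
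*is a twist.*

*Proof.* Let $\Theta_k$ be the component of $\Theta$ of bidegree $(-k,k)$. We have
$$\Theta\equiv1+\hbar\sum_{\alpha\in\Phi^+\setminus\Sigma}f_\alpha\otimes e_\alpha\pmod{\hbar^2}.\tag{4.5}$$
Thus $\hbar^{-1}\Theta_1$ puts $V^-$ and $V$ in perfect duality. Projecting the middle leg of the second identity in (4.1) from $N^+\otimes L$ to $N^+$ gives
$$(1\otimes\underline\Delta)\Theta=(1\otimes c)(\Theta_{12}\Theta_{13}).\tag{4.6}$$

Invert $\hbar$ for the moment. As $c$ is invertible, (4.6) shows that the first legs of the $\Theta_k$ span a subalgebra of $N^-$. It contains $V^-$, so it contains every homogeneous component. By equality of ranks, each $\Theta_k$ is a nondegenerate tensor.

Let $y\in N^+$ be primitive for $\underline\Delta$, of degree $k\ge2$, and write $y=(\varphi\otimes1)\Theta_k$. By (4.6), $\varphi$ kills all products of elements of negative degree, so $y=0$. Therefore $N^+$ is the Nichols algebra of $(V,c)$. That is, its relations are the kernels of the braided symmetrizers (see [AS]).

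The link equation implies $(1\otimes\tau)R_0=(R_0)_{21}^{-1}(1\otimes\tau)$ and $(\tau\otimes1)(R_0)_{21}^{-1}=R_0(\tau\otimes1)$ on $V\otimes V$. By (4.3), $c$ is the flip composed with $R_0$. So $\tau\otimes\tau$ commutes with $c$, and $\tau$ extends to a braided Hopf endomorphism $\tau_+$.

Define $\tau_-$ by the first equation in (4.2). It is multiplicative, by (4.6) and nondegeneracy. Both $\tau_+$ and $\tau_-$ are defined over $\mathbb C[[\hbar]]$, since they are so on the generators. Clearly $\tau_\pm^n=\epsilon$.

By (4.3), the algebra maps $(1\otimes\tau_+)\mathsf B$ and $\mathsf A\tau_+$ agree on $V$, hence on $N^+$. This gives the second equation in (4.2), and Lemma 4.2.1 applies. $\square$

### 4.4. Primitive elements after twisting

We keep the notation of Theorem 4.3.4. The part of the third identity in (4.1) with first leg of degree $-1$ gives
$$(w\otimes1+\mathsf Bw)\,\Theta=\Theta\,(w\otimes1+\mathsf Aw)\qquad(w\in V).\tag{4.7}$$
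Note also that $\Delta w=w\otimes1+\mathsf Aw$.

**Proposition 4.4.1.** *(a) As $v$ ranges over the primitive elements of $V$, the elements $(1-\tau)^{-1}v$ supercommute and are primitive for $J_\tau^{-1}\Delta J_\tau$. The same holds for $V^-$ and $\tau_-$.*

*(b) Let $V=\bigoplus V_\alpha$ as an $L$-module, and let $V^-=\bigoplus V^-_\alpha$ be the dual decomposition. Then $V_\alpha$ supercommutes with $V_\beta^-$ for $\alpha\ne\beta$.*

*Proof.* *(a)* A primitive $v$ has $\mathsf Av=1\otimes v$. By (4.3), $R_0$ fixes $v\otimes w$ for all $w\in V$. So $c$ acts as the signed flip on $v\otimes w$. Since $\mathsf A(\tau w)=(1\otimes\tau)\mathsf Bw$, it also acts as the signed flip on $\tau w\otimes v$.

In the Nichols algebra, $v$ therefore supercommutes with $\tau V$ and with the primitive elements of $V$. Applying powers of $\tau_+$ gives the claimed supercommutation. It also shows that $1\otimes\tau^{k-1}v$ commutes with $\Theta^{(j)}$ for $j\ge k$.

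Put $y=(1-\tau)^{-1}v$ and $Y_k=y\otimes1+(1\otimes\tau^k)\mathsf Ay$. Apply $1\otimes\tau_+^k$ to (4.7) with $w=y$. Using $(1\otimes\tau)\mathsf By=\mathsf A(y-v)$, we get
$$Y_{k-1}\Theta^{(k)}=\Theta^{(k)}Y_k+(1\otimes\tau^{k-1}v)\,\Theta^{(k)}\qquad(1\le k\le n).$$
We have $Y_0=\Delta y$ and $Y_n=y\otimes1$. Combining these equations gives $\Delta(y)J_\tau=J_\tau(y\otimes1+1\otimes y)$.

For $V^-$, replace $(\Delta,R)$ by $(\Delta^{\rm op},R_{21})$ and reverse the grading. This exchanges $N^+$ with $N^-$ and $\tau_+$ with $\tau_-$. It replaces $\Theta$ and $J_\tau$ by their flips, and preserves (4.1) and (4.2).

*(b)* For $w\in V_\alpha$, the part of (4.7) with second leg of degree one reads $[w\otimes1,\Theta_1]=\mathsf Aw-\mathsf Bw$. The right-hand side lies in $L\otimes V_\alpha$. $\square$

## 5. Twists for odd cycles

We now construct the twist $J_0$ of the Levi subalgebra, and find the links between its modules.

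### 5.1. Cycles of length one

Let $\mathsf U=U_\hbar(\mathfrak{gl}(1|1))$, with simple root $\gamma$. Choose $d$ in the Cartan subalgebra with $(d,\gamma)=1$ and $(d,d)=0$. Put
$$K=q^{\gamma/2},\qquad\mathsf e=K^{-1}E_\gamma,\qquad\mathsf f=KF_\gamma,\qquad\psi=\mathsf e+\mathsf f .$$
Then $K$ is central, $\Delta\psi=\psi\otimes K^{-1}+K\otimes\psi$, and $\kappa\psi^2=K^2-K^{-2}$. The standard $R$-matrix is
$$\mathsf R=q^{\gamma\otimes d+d\otimes\gamma}\,(1+\kappa\,K^{-1}\mathsf f\otimes K\mathsf e).$$
Let $\theta$ be the algebra automorphism $\mathsf e\mapsto-\mathsf f$, $\mathsf f\mapsto\mathsf e$, $\gamma\mapsto-\gamma$, $d\mapsto-d$. We write $\mathrm C(x)=x+x^{-1}$ and $\mathrm S(x)=x-x^{-1}$.

**Proposition 5.1.1.** *The element*
$$G=1-\kappa\,\frac{\psi}{K+K^{-1}}\otimes\frac{\psi}{K+K^{-1}}$$
*is a twist of $\mathsf U$. The twisted $R$-matrix $R'=G_{21}^{-1}\mathsf RG$ satisfies $(1\otimes\theta)(R'^{-1})=R'_{21}$.*

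*Proof.* Let $\psi_i$ and $K_i$ denote $\psi$ and $K$ in leg $i$. The $\psi_i$ anticommute, and $\kappa\psi_i^2=\mathrm C(K_i)\mathrm S(K_i)$. We use the identities
$$x\,\mathrm C(y)-y^{-1}\mathrm S(x)=\mathrm C(xy)=y^{-1}\mathrm C(x)+x\,\mathrm S(y).$$
With them, both sides of the twist equation expand to
$$1-\kappa\sum_{1\le i<j\le3}\frac{\psi_i\psi_j}{\mathrm C(K_i)\,\mathrm C(K_j)}.$$

For the second claim, consider the two-dimensional modules on which $\gamma$ is a nonzero complex number. They separate the elements of $\mathsf U$, as they do so modulo $\hbar$. So it suffices to compute in a tensor product of two of them.

Let $K$ act by $x$ on the first factor and by $y$ on the second. Let $d$ act on factor $i$ by $n_i+\sigma_i/2$, where $n_i$ is a scalar and $\sigma_i$ has eigenvalues $\pm1$. With $\lambda=x^{2n_2}y^{2n_1}$, we have
$$\mathsf R^{-1}=\lambda^{-1}\big(x^{-\sigma_2}y^{-\sigma_1}-\kappa\,\mathsf f\otimes\mathsf e\big),\qquad \mathsf R_{21}=\lambda\big(x^{\sigma_2}y^{\sigma_1}-\kappa\,\mathsf e\otimes\mathsf f\big).$$
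The elements $R'^{-1}$ and $R'_{21}$ are the images of these two under $Z\mapsto G^{-1}ZG_{21}$.

Put $\xi=\kappa\,\psi\otimes\psi$, $p_\pm=\mathrm C(xy^{\pm1})$ and $u_\pm=\sigma_1\mathrm S(xy^{\pm1})$. Then
$$\xi^2=p_-^2-p_+^2,\qquad G=1-\frac{\xi}{p_++p_-},\qquad G_{21}=1+\frac{\xi}{p_++p_-}.$$
So our map fixes every $Z$ that anticommutes with $\xi$. It multiplies every $Z$ that commutes with $\xi$ by $(p_-+\xi)/p_+$. In particular it sends $p_+$ to $p_-+\xi$, and $p_--\xi$ to $p_+$.

All these operators preserve the subspaces $\sigma_1=\sigma_2$ and $\sigma_1=-\sigma_2$. On the first, $\xi$ equals $\xi_0=\kappa(\mathsf e\otimes\mathsf e+\mathsf f\otimes\mathsf f)$. On the second, $\xi$ anticommutes with $\eta=\kappa(\mathsf e\otimes\mathsf f-\mathsf f\otimes\mathsf e)$. It always anticommutes with $u_\pm$. We obtain:

| | $\sigma_1=\sigma_2$ | $\sigma_1=-\sigma_2$ |
|---|---|---|
| $2\lambda\,\mathsf R^{-1}$ | $p_+-u_+$ | $p_--\xi+u_-+\eta$ |
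| $2\lambda^{-1}\mathsf R_{21}$ | $p_++u_+$ | $p_--\xi-u_--\eta$ |
| $2\lambda\,R'^{-1}$ | $p_-+\xi_0-u_+$ | $p_++u_-+\eta$ |
| $2\lambda^{-1}R'_{21}$ | $p_-+\xi_0+u_+$ | $p_+-u_--\eta$ |

Applying $\theta$ in the second leg inverts $y$ and $\lambda$, and exchanges the two subspaces. It sends $\xi_0$ to $-\eta$ and $\eta$ to $\xi_0$. Hence it takes the third row to the fourth. $\square$

For a $\mathsf U$-module $W$, let $W^\theta$ be the same space, with $\theta(z)$ acting as $z$ acts on $W$. The proposition says that the identity $W\to W^\theta$ is a link for $R'$.

### 5.2. Cycles of any length

Twist each factor of $H=\mathsf U^{\otimes\ell}$ by $G$. Write $R'_{i,j}\in H\otimes H$ for $R'$ placed in factor $i$ of the first leg and factor $j$ of the second. The $R$-matrix of $H$ is $\mathbf R=\prod_iR'_{i,i}$.

Let $\tau_+$ shift the factors one step to the right, applying the counit to the last one. Let $\tau_-$ be the opposite shift. Lemma 4.2.1, with $N^\pm=H$, $\Theta=\mathbf R$ and $\Theta^A=\Theta^B=\mathbf R_{13}$, gives the twist
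$$D=\Big(\prod_iR'_{i,i+1}\Big)\Big(\prod_iR'_{i,i+2}\Big)\cdots R'_{1,\ell}.$$
This is an iterate of the twist of [RS]. Put $R''=\mathbf R^D$. For a $\mathsf U$-module $W$, let $W_{[j]}$ be the $H$-module on which factor $j$ acts as given and the other factors act by the counit.

**Lemma 5.2.1.** *The identity maps $W_{[j]}\to W_{[j+1]}$, for $j<\ell$, and $W_{[\ell]}\to W^\theta_{[1]}$ are links for $R''$.*

*Proof.* Let $\mathsf a_i$ and $\mathsf b_i$ be $R'_{21}$ and $R'^{-1}$, with first leg in factor $i$ of $H$ and second leg acting on $W$. On $H\otimes W_{[j]}$ we have $D^{-1}=\mathsf b_1\cdots\mathsf b_{j-1}$ and $D_{21}=\mathsf a_{j+1}\cdots\mathsf a_\ell$. Therefore
$$R''^{-1}=\mathsf b_1\cdots\mathsf b_j\,\mathsf a_{j+1}\cdots\mathsf a_\ell,\qquad R''_{21}=\mathsf b_1\cdots\mathsf b_{j-1}\,\mathsf a_j\cdots\mathsf a_\ell .$$
This proves the first claim. The second follows from Proposition 5.1.1. $\square$

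Let $\theta$ also denote the automorphism of $\mathfrak{gl}(1|1)^{\oplus\ell}$ that shifts the factors cyclically, applying the rank one $\theta$ between the last factor and the first. It extends (2.1). By (4.4) and the lemma, the first order term $r''$ of $R''$ satisfies $\theta r''=r''-1$. Thus
$$r''=(1-\theta)^{-1}.\tag{5.1}$$

### 5.3. The twist of the Levi subalgebra

**5.3.1. Construction of $J_0$.** Let $s$ be compatible with $\Sigma$. Choose $d_\gamma\in\mathfrak h$, for $\gamma\in\Sigma$, with $(d_\gamma,\gamma')=\delta_{\gamma\gamma'}$ and $(d_\gamma,d_{\gamma'})=0$. Let $\mathfrak h_c$ be the span of all the $\gamma$ and $d_\gamma$. Let $\mathfrak h'$ be its orthogonal complement, with Casimir tensor $\Omega'$. Then $L$ is the tensor product of copies of $\mathsf U$ and of $U(\mathfrak h')[[\hbar]]$.

Let $s_c$ be $(1-\theta)^{-1}-\frac12$ on $\mathfrak h_c$ and zero on $\mathfrak h'$. Both $s$ and $s_c$ send $\gamma-\theta\gamma$ to $\frac12(\gamma+\theta\gamma)$, and the vectors $\gamma-\theta\gamma$ span $\mathbb C\Sigma$. So the skew tensor $s'=s-s_c$ lies in $\Sigma^\perp\otimes\Sigma^\perp$. Also $s$ preserves $\Sigma^\perp$.

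The elements of $\Sigma^\perp$ are central in $L$, so they stay primitive under every twist of $L$. Hence
$$J_0=\Big(\prod_{\gamma\in\Sigma}G_\gamma\Big)\Big(\prod_{\rm cycles}D\Big)\,q^{s'}\tag{5.2}$$
is a twist, where $G_\gamma$ is $G$ in the factor of $\gamma$. Its $R$-matrix is $R_0=\big(\prod R''\big)\,q^{\Omega'+2s'}$. By (5.1), $r_0$ equals $s+\frac12$ on $\mathfrak h$ and $(1-\theta)^{-1}$ on $\mathfrak m_{\bar1}$.

**5.3.2. The modules $W(\mu)$.** For $\mu\in\mathfrak h$, let $W(\mu)$ be the $L$-module with average weight $\mu$ obtained as follows. It is the outer tensor product of a character of $\mathfrak h'$ and of one $\mathsf U$-module for each $\gamma\in\Sigma$. That module has rank two if $(\mu,\gamma)\neq0$, and rank one otherwise. This determines $W(\mu)$ up to a shift of parity.

**Proposition 5.3.3.** *If $(\mu,\nu)\in\Lambda$, there is a bijective link $W(\mu)\to W(\nu)$, for a suitable parity of $W(\nu)$.*

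*Proof.* For $\omega\in\Sigma^\perp$, let $\chi_\omega$ be the rank one module of weight $\omega$. Evaluating one leg on $\chi_\omega$ turns every $G$ into $1$, and every $R'$ into the exponential of $\hbar$ times an element of $\mathfrak h$. The result is therefore determined by first order terms. So $R_0^{-1}$ and $(R_0)_{21}$ act on $L\otimes\chi_\omega$ by the central elements
$$q^{b\omega}\quad\text{and}\quad q^{a\omega}.\tag{5.3}$$

Let $\mu_c$ be the component of $\mu$ in $\mathfrak h_c$. Tensoring the links of Lemma 5.2.1 gives a bijective link $\varphi:W(\mu_c)\to W(\theta\mu_c)$ for $\prod R''$. Here the twist itself identifies twisted and untwisted tensor products.

By isotropy of $\Lambda$, we have $(\nu,\theta\gamma)=(\mu,\gamma)=(\theta\mu_c,\theta\gamma)$. So $\nu-\theta\mu_c\in\Sigma^\perp$, and
$$W(\mu)=W(\mu_c)\otimes\chi_{\mu-\mu_c},\qquad W(\nu)=W(\theta\mu_c)\otimes\chi_{\nu-\theta\mu_c}.$$
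The factor $q^{\Omega'+2s'}$ and the two characters multiply the two sides of the link equation for $\varphi$ by central powers of $q$. Their exponents are
$$2s'\mu_c+b(\mu-\mu_c)=b\mu-(2s_c-1)\mu_c,$$
$$2s'\theta\mu_c+a(\nu-\theta\mu_c)=a\nu-(2s_c+1)\theta\mu_c .$$
They are equal, since $b\mu=a\nu$ and $(2s_c+1)\theta=2s_c-1$ on $\mathfrak h_c$. Thus $\varphi$ is also a link for $R_0$. $\square$

## 6. Quantization and semiclassical limit

We now combine the three kinds of twists.

### 6.1. The twist of a twisting datum

**6.1.1. Lifting the datum.** Let $\mathcal D=(\Pi,\Sigma,s,t,\rho)$ be a twisting datum, and apply Section 4 to the twist (5.2).

*The module $V$.* As an $L$-module, $V$ is isomorphic to $P^+_1/P^+_1L^+$ with $L$ acting by left multiplication. Here $P_1^+$ is the degree one part of $P^+$, and $L^+$ is the augmentation ideal. This quotient does not depend on $J_0$.

The class of $E_\alpha$ has weight $\alpha$. It is killed by all the $F_\gamma$, and by those $E_\gamma$ with $(\gamma,\alpha)=0$. These classes generate the quotient. Comparing ranks gives $V=\bigoplus_{\alpha\in\Pi\setminus\Sigma} V_\alpha$, where $V_\alpha\cong W(\mu_\alpha)$ reduces to $\mathfrak v_\alpha$.

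*The lift of $t$.* Suppose that a component $t_{\beta\alpha}:\mathfrak v_\alpha\to\mathfrak v_\beta$ is nonzero. It is then bijective, and $\alpha\to\beta$. Proposition 5.3.3 gives a bijective link $\varphi$ from $V_\alpha$ to $V_\beta$ or to its parity shift.

By (4.4), the reduction $\bar\varphi$ intertwines $z$ with $\theta z$ for $z\in\mathfrak m_{\bar1}$, as does $t_{\beta\alpha}$. So $t_{\beta\alpha}^{-1}\bar\varphi$ commutes with $\mathfrak m_{\bar1}$, and it preserves the line killed by the $f_\gamma$. It follows that no parity shift occurs, and that $t_{\beta\alpha}$ is a scalar multiple of $\bar\varphi$.

Summing the corresponding multiples of the maps $\varphi$, we obtain a link $\tau:V\to V$ that reduces to $t|_{\mathfrak v}$. By Lemma 2.2.3, $\tau^n=0$ for $n=|\Pi|$. Theorem 4.3.4 gives the twist $J_\tau$. The maps $\tau_+$ and $\tau_-$ reduce to $t$ and $t^*$.

*The lift of $\rho$.* If $a\alpha=0$, then $V_\alpha$ has rank one and is primitive, by (4.3) and (5.3). If $b\alpha=0$, then $\mathsf B$ is trivial on $V_\alpha$, so $V^-_\alpha$ is primitive by the first identity in (4.1). Proposition 4.4.1(a) now lifts $X$ and $Y$ to two supercommutative spaces of odd elements, primitive for the coproduct twisted by $J_0J_\tau$.

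By Lemma 2.2.3, the summands $V_\alpha^-$ involved in the first space and the summands $V_\beta$ involved in the second have different indices. So the two spaces supercommute with each other, by Proposition 4.4.1(b). Let $\tilde\rho$ be the resulting lift of $\rho$. Since its legs are supercommuting primitive elements, $\exp(\hbar\tilde\rho/2)$ is a further twist.

**Theorem 6.1.2.** *For every twisting datum $\mathcal D$, the element*
$$J_{\mathcal D}=\Big(\prod_{\gamma\in\Sigma}G_\gamma\Big)\Big(\prod_{\rm cycles}D\Big)\,q^{s'}\cdot(1\otimes\tau_+)(\Theta)\cdots(1\otimes\tau_+^{\,n-1})(\Theta)\cdot\exp\Big(\frac\hbar2\,\tilde\rho\Big)\tag{6.1}$$
*is a twist of $U_\hbar(\mathfrak g)$, and*
$$(J_{\mathcal D})_{21}^{-1}\,R_\Pi\,J_{\mathcal D}\equiv1+\hbar\,r_{\mathcal D}\pmod{\hbar^2}.$$

*Proof.* By §6.1.1, $J_{\mathcal D}$ is a composite of three twists. It remains to compute first order terms.

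After twisting by $J_0$, the first order term of the $R$-matrix is $r_0$ on $\mathfrak m$, the identity on $\mathfrak n^+$, and zero on $\mathfrak n^-$. By (4.5), the twist $J_\tau$ adds $\sum_{k\ge1}t^k$ on $\mathfrak n^+$ and $-\sum_{k\ge1}(t^*)^k$ on $\mathfrak n^-$. The result is $r^\circ$. The last twist adds $\frac12(\rho-\rho_{21})=\rho$. $\square$

Together with Theorem 3.2.4 and Lemma 3.1.3, this gives our main result.

**Corollary 6.1.3.** *Every non-resonant $r$-matrix on a basic Lie superalgebra is quantized by a twist of the form (6.1), for a suitable Cartan subalgebra and base. In particular this holds for:*

*(a) all $r$-matrices on $\mathfrak{gl}(n|1)$, on $\mathfrak{sl}(n|1)$ with $n\geq2$, on $\mathfrak{osp}(m|2n)$ with $m\le3$ or $n=1$, and on $D(2,1;\zeta)$, $F(4)$ and $G(3)$;*

*(b) in any defect, all $r$-matrices that restrict to an invertible operator on a Cartan subalgebra.* $\square$

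**Example 6.1.4.** For Karaali's solution in Example 2.2.5(b), the primitive lifts are $x=F_\alpha q^{\alpha/2}$ and $y=q^{-\beta/2}E_\beta$. The twist is
$$J=q^{s}\Big(1-\frac\hbar2\,x\otimes x\Big)\Big(1+\frac\hbar2\,y\otimes y\Big).$$

### 6.2. Final overview

Each ingredient of a non-resonant $r$-matrix has its own factor in (6.1):

*(a)* the odd cycles and the Cartan part give the twist $J_0$ of a Levi subalgebra;

*(b)* the nilpotent part gives a finite product of shifted copies of the relative $R$-matrix;

*(c)* the odd quadratic part gives an exponential of primitive elements.

The order matters, because the links needed in (b) are defined through the twist (a), and the primitive elements in (c) through the twist (b).

Theorem 6.1.2 does not assume non-resonance, and it also quantizes some resonant solutions. It does not reach all of them. For instance, on $\mathfrak{gl}(m|n)$ with $m,n\ge2$, the subalgebra $\mathfrak l$ can link a root of $\mathfrak{gl}(m)$ to a root of $\mathfrak{gl}(n)$ in the same copy of $\mathfrak g$. Such solutions are not treated here.
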